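\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}\,}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
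\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Generators of modules of modular forms]{Generators of modules of modular forms for Fuchsian groups of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article extends the free module theorem of Candelori and Franc to Fuchsian groups of genus zero with any number of elliptic points. If these have orders $p_0\geq\cdots\geq p_n$, then the geometrically weighted modular forms for a representation of rank $r$ are generated by $p_2\cdots p_n\,r$ elements, and for every group some irreducible representation requires this many. For almost all irreducible representations we decide when the module is free and, if there is a cusp, we find the weights of the generators. For groups with one cusp we prove a converse to the free module theorem for every irreducible representation that is diagonalizable at the cusp: its modules are free for all choices of exponents if and only if at most two elliptic generators act by nonscalar matrices.
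\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The structure theory of vector valued modular forms rests on the free module theorem of Marks and Mason \cite{MM}: the forms attached to a representation of $\SL_2(\ZZ)$ make up a free module over $\CC[E_4,E_6]$. Other proofs, which allow any choice of exponents at the cusp, are given in \cite{Gan}, \cite{CF1}; see also the recent work \cite{LWZ}. For subgroups of finite index the classical modules need not be free, although Gottesman \cite{Got} showed that they are Cohen-Macaulay. Candelori and Franc \cite{CF2} proposed, for a Fuchsian group $\Gamma$ of genus zero, to use all line bundles on the modular orbifold as weights. They proved that the resulting module $\GM(\rho)$ of \emph{geometrically weighted} forms is free whenever $\Gamma$ has at most two elliptic points (\cite{CF2}, Theorem 5.5). For two groups with three elliptic points they found reducible representations of rank two whose modules are not free. This leaves two questions: what replaces the free module theorem in general, and for which representations does it survive?

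Let $\nu(\rho)$ be the minimal number of generators of $\GM(\rho)$, so that freeness means $\nu(\rho)=\dim\rho$. Our answer to the first question is Theorem \ref{t:bound}. If the elliptic points have orders $p_0\geq\cdots\geq p_n$, then
\[
\max_\rho\frac{\nu(\rho)}{\dim\rho}=p_2p_3\cdots p_n.
\]
The maximum is attained by an irreducible representation, which can be taken of finite image if $\Gamma$ has a cusp. The theorem of Candelori-Franc is the case of the empty product. We also prove a finer bound in terms of the eigenvalue multiplicities of the elliptic generators.

We answer the second question in two ways. Theorem \ref{t:converse} concerns groups with one cusp, which include all the examples of \cite{CF2}. It states that if $\rho$ is irreducible and diagonalizable at the cusp, then its modules are free for all exponents \emph{if and only if} at most two elliptic generators act by nonscalar matrices. Neither hypothesis on $\rho$ can be dropped. Theorem \ref{t:general} concerns almost all irreducible representations of an arbitrary group of genus zero. It gives the dimension of the space of forms of each weight, a complete numerical criterion for freeness and, if there is a cusp, the number of generators of each weight. For groups with several cusps we obtain the converse only for almost all $\rho$ (Corollary \ref{c:cusps}), and we do not know whether it holds for each $\rho$ that is irreducible and diagonalizable at the cusps.

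Several ingredients have precedents. The inequality $\nu(\rho)\leq p_2\cdots p_n\dim\rho$ by itself follows from the Cohen-Macaulay property \cite{GL} and the usual bound by the multiplicity \cite{Ulr}. Modules attaining that bound exist over strict complete intersections \cite{HUB}; our task is to obtain them from irreducible representations of $\Gamma$, which for cocompact groups imposes a condition on degrees. Generators of certain bundles of rank two with three orbifold points are computed in \cite{KLM}, and tilting sums of line bundles in signature $(2,2,n)$ are classified in \cite{CLR}. Our dimension formula adapts the rank one commutator argument of Laffey and Guralnick \cite{Laf}, \cite{Gur} to connections, and it is analogous to the maximal rank property of real root representations of quivers \cite{Wie}. Varying the exponents while irreducibility keeps the splitting type bounded is a method from the Riemann-Hilbert problem \cite{AB}.

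In Section \ref{s:lines} we count generators for vector bundles over orbifold lines. In Section \ref{s:mod} we study bundles which stay split under modifications at one point; this is the heart of the converse. Section \ref{s:vvmf} applies these results to modular forms. In Section \ref{s:ex} we construct the extremal representations and show that our hypotheses are needed.

We end with notation. Fuchsian groups are subgroups of $\PSL_2(\RR)$ of finite covolume, and representations are complex and finite dimensional. We write $t_+=\max(t,0)$. A vector bundle is \emph{split} if it is a direct sum of line bundles.

\section{Vector bundles over orbifold lines}
\label{s:lines}

We first recall some facts from \cite{GL} and \cite{CF2}. Let $X$ be an orbifold line with orbifold points $P_0,\ldots,P_n$ of orders $p_0,\ldots,p_n$, and let $\pi\colon X\to\PP^1$ be the map to the underlying curve. Adding points of order $1$ if necessary, we assume $n\geq1$. The group $W=\Pic(X)$ is generated by the classes $x_i$ of the $P_i$, subject to $p_0x_0=\cdots=p_nx_n=c$. The dualizing element is $\omega=-2c+\sum(p_i-1)x_i$. Each $x\in W$ has a unique expression
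\[
x=\sum a_i(x)x_i+a(x)c,\qquad 0\leq a_i(x)<p_i,
\]
and $\pi_*\cO(x)=\cO_{\PP^1}(a(x))$. We order $W$ by declaring $x\geq0$ if $a(x)\geq0$. Note that $H^1(\cO(x))=0$ if and only if $a(x)\geq-1$, and that
\begin{equation}\label{e:a}
a(x+y)\geq a(x)+a(y),\qquad a(x)+a(-x)=-\#\{i: a_i(x)\neq0\}.
\end{equation}
The ring $S=\bigoplus_x H^0(\cO(x))$ is generated by the sections $z_i$ of $\cO(x_i)$ vanishing at $P_i$.

Let $\cV$ be a vector bundle of rank $r$. The $S$-module $\GM(\cV)=\bigoplus_xH^0(\cV(x))$ is finitely generated and torsion free of rank $r$, and it is free if and only if $\cV$ is split. A minimal set of homogeneous generators has
\[
\beta(x)=\dim\Big(H^0(\cV(x))\Big/\sum_i z_iH^0(\cV(x-x_i))\Big)
\]
elements of degree $x$. We put $\nu(\cV)=\sum_x\beta(x)$, so that $\cV$ is split if and only if $\nu(\cV)=r$.

Let $Q_i(x)$ be the space of invariants of the stabilizer in the fibre of $\cV(x)$ at $P_i$. There is an exact sequence
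\begin{equation}\label{e:Q}
0\to\pi_*\cV(x-x_i)\xrightarrow{z_i}\pi_*\cV(x)\xrightarrow{q_i}Q_i(x)\to0.
\end{equation}
The dimension $m_i(x)$ of $Q_i(x)$ depends only on $a_i(x)$, and we also denote it by $m_{i,a_i(x)}$. The $m_{i,a}$ are the eigenvalue multiplicities of the isotropy at $P_i$, and we call $\cV$ \emph{scalar} at $P_i$ if one of them equals $r$. Writing $\chi(x)$ for the Euler characteristic of $\cV(x)$, we have
\begin{equation}\label{e:chi}
\chi(x-x_i)=\chi(x)-m_i(x),\qquad \chi(x+\omega)=\chi(x)-2r+\sum_i(r-m_i(x)).
\end{equation}
We say that $\cV$ has \emph{natural cohomology} if $h^0(\cV(x))=\chi(x)_+$ for all $x$. In this case each $\pi_*\cV(x)$ is \emph{balanced}, that is, a sum of copies of $\cO_{\PP^1}(k)$ and $\cO_{\PP^1}(k+1)$ for some $k$.

\begin{prop}\label{p:bound}
For any numbering of the orbifold points,
\[
\nu(\cV)\leq\sum_{a_1,\ldots,a_n}\min(m_{1,a_1},\ldots,m_{n,a_n}),
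\]
where $0\leq a_i<p_i$. Equality holds if $\cV$ has natural cohomology and $m_{0,a}\leq1$ for all $a$.
\end{prop}

\begin{proof}
Fix $a_1,\ldots,a_n$. The $x$ with these coordinates form a coset of $\ZZ x_0$. For $i\geq1$ and $x$ in this coset, let $A_x=H^0(\cV(x))/z_iH^0(\cV(x-x_i))$. This is a subspace of $Q_i(x)$. Since $z_0$ does not vanish at $P_i$, it maps $A_{x-x_0}$ injectively into $A_x$, whence $\beta(x)\leq\dim A_x-\dim A_{x-x_0}$. The sum over the coset telescopes and is at most $m_{i,a_i}$. This proves the inequality.

Under the extra hypotheses, $\chi$ increases along the coset by steps of $0$ or $1$. So for $1\leq h\leq\min_{i\geq1}m_{i,a_i}$ there is an $x$ with $\chi(x)=h$ and $\chi(x-x_0)=h-1$. For this $x$ we have $H^0(\cV(x-x_i))=0$ for $i\geq1$, and so $\beta(x)=1$.
\end{proof}

Let $\cT$ be the cokernel of $(z_i)\colon\cO\to\bigoplus\cO(x_i)$. It is a bundle of rank $n$, and a morphism $\cT(-x)\to\cV$ is the same as a relation $\sum z_iu_i=0$ with $u_i\in H^0(\cV(x-x_i))$.

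\begin{dfn}
The bundle $\cV$ is \emph{generic} if it has natural cohomology and every morphism $\cT(-x)\to\cV$, $x\in W$, extends to every first order deformation of $\cV$.
\end{dfn}

\begin{prop}\label{p:formula}
If $\cV$ is generic then, with $\chi=\chi(x)$ and $m_i=m_i(x)$,
\begin{equation}\label{e:beta}
\beta(x)=\begin{cases}\big(\chi-\sum_i(\chi-m_i)_+\big)_+&\text{if }\chi\leq r,\\[2pt] \big(2r-\chi-\sum_i(r-m_i)\big)_+&\text{if }\chi\geq r.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Put $\cE=\pi_*\cV(x)$ and $H=H^0(\cE)$. Let $U_i\subseteq H$ be the kernel of $q_i$, which has dimension $(\chi-m_i)_+$. We may assume $\chi>0$.

Suppose $\chi\leq r$. We must show that $\bigoplus U_i\to H$ is injective or surjective. If it is neither, there are a nonzero functional $t$ on $H$ killing all $U_i$, and a relation $\sum u_i=0$ with $u_i\in U_i$ and some $u_j\neq0$. Write $t=t_j\circ q_j$ with $t_j\in Q_j(x)^*$. Since $\cE\cong\cO^{\chi}\oplus\cO(-1)^{r-\chi}$, the section $u_j$ does not vanish at $P_j$. Hence there is an endomorphism $A$ of $\cE$, defined near $P_j$, with $t_jq_j(Au_j)\neq0$. Deform $\cV$ over $\CC[\varepsilon]/(\varepsilon^2)$ by regluing along the punctured disk at $P_j$ with $1+\varepsilon A$. This leaves $\cE$ and the $q_i$, $i\neq j$, unchanged, and it replaces $q_j$ by $q_j(1-\varepsilon A)$. The relation extends to $\sum(u_i+\varepsilon u_i')=0$, where $u_i'\in U_i$ for $i\neq j$ and $q_j(u_j')=q_j(Au_j)$. Applying $t$ gives $t_jq_j(Au_j)=0$, a contradiction.

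Suppose $\chi\geq r$. Then $\cE=\cO^a\oplus\cE'$, where $\cE'$ is a sum of line bundles of positive degree. Each section of $\cE'$ is a sum of sections vanishing at $P_0$ and at $P_1$. So a functional killing $U_0+U_1$ comes from a unique morphism $\tau\colon\cE\to\cO_{\PP^1}$. As $\cE$ is globally generated, this functional kills $U_i$ if and only if $\tau$ vanishes on the kernel of $q_i$ in the fibre at $P_i$. In a local frame of $\cV(x)$ consisting of eigenvectors for the stabilizer, one sees that this is the condition for $\tau$ to come from a morphism $\cV(x)\to\cO$ near $P_i$. Thus $\beta(x)=\dim\Hom(\cV(x),\cO)=h^1(\cV(x+\omega))$, and \eqref{e:chi} gives the formula.
\end{proof}

\begin{prop}\label{p:free}
A generic bundle $\cV$ is split if and only if one of the following holds:
\begin{itemize}
\item[(F1)] $\cV$ is scalar at all but at most two points;
\item[(F2)] $0\leq\chi(x)\leq r-\sum_i(r-m_i(x))$ for some $x$;
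\item[(F3)] $\cV$ is nonscalar at exactly three points, with two distinct eigenvalues at each, and for some $x$ one has $0<\chi(x)\leq\min_i m_i(x)$ and $\sum_i(r-m_i(x))=2(r-\chi(x))$.
\end{itemize}
\end{prop}

\begin{proof}
In case (F1), number the points so that $\cV$ is scalar at $P_2,\ldots,P_n$. Then $\nu(\cV)\leq r$ by Proposition \ref{p:bound}.

Condition (F2) says precisely that $\cV(x)$ has the same Euler characteristic and the same multiplicities as a bundle $\cF$ that is a sum of copies of
\begin{equation}\label{e:star}
\cO,\qquad\cO(-c),\qquad\cO(bx_i-c)\quad(0<b<p_i).
\end{equation}
Here $\cO$ occurs $\chi(x)$ times and $\cO(bx_i-c)$ occurs $m_i(x-bx_i)$ times. In case (F3), let the three points be $P_0,P_1,P_2$. The same then holds with
\begin{equation}\label{e:tetra}
\cO,\qquad\cO(b_ix_i+b_jx_j-c)\quad(0\leq i<j\leq2)
\end{equation}
for suitable $0<b_i<p_i$. The multiplicities are $\chi(x)$ and $m_k(x)-\chi(x)$, where $\{i,j,k\}=\{0,1,2\}$. In both cases $a(y-y')\geq-1$ for any two summands $\cO(y),\cO(y')$ of $\cF$. Hence $\cF$ has no nontrivial first order deformations, and it has natural cohomology by \eqref{e:a}. So $\cF$ is generic, and $\nu(\cV)=\nu(\cF)=r$ by Proposition \ref{p:formula}.

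Conversely, suppose that $\cV=\bigoplus\cO(y_k)$ and that (F1) fails. As $H^0(\cV(-y_l))\neq0$, we have $H^1(\cV(-y_l))=0$, so $a(y_k-y_l)\geq-1$ for all $k,l$. By \eqref{e:a}, any two of the tuples $(a_i(y_k))_i$ differ in at most two places, and $a(y_k-y_l)=-1$ when they differ in two. At least three places are nonconstant, so some tuples $u,v$ differ in two places $i,j$. A tuple that differs from them elsewhere does so in exactly one other place, and its entries at $i,j$ are $(u_i,v_j)$ or $(v_i,u_j)$.

If only one of these two pairs occurs in this way, then all tuples differ in at most one place from a fixed tuple. After a twist, each $y_k$ is therefore $hc$ or $bx_i+hc$ with $0<b<p_i$. Summands of the second kind with different $i$ have the same $h$, which we normalize to $-1$. Those of the first kind then have $h\in\{-1,0\}$. This is \eqref{e:star}. If both pairs occur, then there are exactly four tuples, any two of which differ in two places. Twisting one summand to $\cO$ gives \eqref{e:tetra}.
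\end{proof}

\section{Modifications of split bundles}
\label{s:mod}

Fix a point $\infty\in X$ different from the $P_i$, and let $\lambda\in S_c$ vanish there. Suppose that $\cV'\subset\cV$ are split bundles and that $\cV/\cV'$ has length one and is supported at $\infty$. The set
\[
I=\{x\in W: H^0(\cV'(x))\neq H^0(\cV(x))\}
\]
is closed upwards, and its minimal elements are the degrees of the generators of $\GM(\cV)/\GM(\cV')$. The \emph{type} of $I$ is the set of $l$ such that $a_l$ is not constant on these minimal elements. If $l$ is not in the type, we call the constant value the \emph{$l$-colour} of $I$. In that case
\begin{equation}\label{e:colour}
x\in I\text{ and }x-x_l\notin I\quad\Longrightarrow\quad a_l(x)\text{ is the $l$-colour of }I.
\end{equation}

\begin{lem}\label{l:type}
The type of $I$ has at most two elements.
\end{lem}

\begin{proof}
The inclusion $\GM(\cV')\subset\GM(\cV)$ is given by a square matrix whose determinant is a nonzero multiple of $\lambda$. Splitting off the unit entries leaves a $k\times k$ matrix with the same determinant, whose nonzero entries have positive degree and whose rows correspond to the minimal elements of $I$. Assume $k\geq2$.

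By \eqref{e:a}, if two or more positive elements of $W$ have sum $c$, they are all multiples of the same $x_i$. So each nonzero term in the expansion of the determinant is, up to a scalar, a product of powers of one $z_i$ and equal to $z_i^{p_i}$. Since $\lambda$ is not proportional to any $z_i^{p_i}$, two different indices $i,j$ occur.

Let $l\neq i,j$. The permutations giving these two terms both match rows with columns whose degrees have the same value of $a_l$. Fix a value taken on the rows. Sum the degrees of the columns with this value and subtract the degrees of the rows with this value. The first permutation shows that the result is $bx_i$ with $0<b\leq p_i$, where $b=p_i$ only if all rows are involved. The second shows that it is a multiple of $x_j$. Hence $b=p_i$, and $a_l$ is constant on the rows.
\end{proof}

Now choose a basis of the fibre of $\cV$ at $\infty$. For $B\subseteq\{1,\ldots,r\}$, let $\cV_B\subseteq\cV$ be the subsheaf of sections whose coordinates indexed by $B$ vanish at $\infty$.

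\begin{prop}\label{p:idem}
Suppose that $\cV$ is nonscalar at three or more points and that all $\cV_B$ are split. Then $\cV$ has an idempotent endomorphism $\Pi\neq0,1$ whose value at $\infty$ is triangular for some ordering of the basis.
\end{prop}

\begin{proof}
Rescale the $z_i$ so that all $z_i^{p_i}$ have the same value at $\infty$. Then $R=S/\lambda$ is the monoid algebra of $\{x\geq0\}$, and graded $R$-modules are diagrams of vector spaces indexed by the poset $W$. In particular $N=\GM(\cV)/\lambda\GM(\cV)$ is an increasing family of subspaces $F_x\subseteq\CC^r$, where $F_x$ consists of the values at $\infty$ of the sections of $\cV(x)$. Since $\GM(\cV)$ is free, every endomorphism of $N$ of degree zero lifts to $\cV$, and idempotents lift along surjections of finite dimensional algebras. So it suffices to find a nontrivial decomposition $\CC^r=E\oplus E'$ compatible with all $F_x$ and with the coordinate flag of some ordering. Assume that there is none.

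For $j\notin B$, let $I(B,j)$ be the set attached above to $\cV_{B\cup\{j\}}\subset\cV_B$. It consists of the $x$ such that some $v\in F_x$ vanishes on $B$ and has $v_j\neq0$. Write $\CC[I]$ for the diagram that is $\CC$ on $I$ and $0$ elsewhere. Each ordering of the basis filters $N$ with quotients $\CC[I(B,j)]$, where $B$ is the set of predecessors of $j$.

\emph{Step 1: if two of these sets $I,I'$ have different types, every graded extension of $\CC[I]$ by $\CC[I']$ splits.}
If the type of $I$ has at most one element, then its minimal elements are comparable, so there is only one and $\CC[I]$ is free. Otherwise the type is $\{i,j\}$, and we may assume that $i$ is not in the type of $I'$. An extension is a family of subspaces of $\CC^2$. On $I\setminus I'$ these are lines complementary to the line of the submodule, and it is enough to show that they coincide. Each element of $I\setminus I'$ lies above a minimal element of $I$ that is not in $I'$. Let $y\neq y'$ be two such minimal elements. By \eqref{e:a} we have $y'-y=bx_i-b'x_j$ with $0<b<p_i$ and $0<b'<p_j$. Both
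\[
y+bx_i\qquad\text{and}\qquad y'+(p_i-b)x_i
\]
lie above $y$ and $y'$. On the way to them from $y$ and $y'$, respectively, in steps of $x_i$, the function $a_i$ runs through disjoint sets of values. By \eqref{e:colour}, at most one of the two lies in $I'$. The other shows that the lines at $y$ and $y'$ agree.

\emph{Step 2: there is an $l$, lying in the type of no $I(B,j)$, such that $\cV$ is nonscalar at $P_l$.}
Suppose that two types occur in the filtration of one ordering. Step 1 and induction from the bottom of the filtration give a decomposition $N=N_1\oplus N_2$, compatible with the filtration, where $N_1$ has all the quotients of one type and $N_2$ has the rest. This has been excluded, so each ordering has a single type. If $r\geq3$, two orderings that differ by an adjacent transposition share a quotient, so all $I(B,j)$ have the same type, and Lemma \ref{l:type} gives $l$. If $r=2$, the degrees of the two generators of $\GM(\cV)$ differ in at least three of the $a_i$. By Lemma \ref{l:type} they are not both minimal in $I(\emptyset,j)$, so all types are empty.

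\emph{Step 3: construction of the decomposition.}
Given an ordering, the \emph{pivots} of a subspace $A\subseteq\CC^r$ are the positions of the first nonzero coordinates of its nonzero vectors. They form a set $\piv A$ with $\dim A$ elements. For $A\subseteq A'$ define, using the standard ordering,
\[
C(A,A')=\{v\in A': v_j=0\text{ for all }j\in\piv A\}.
\]
This is a complement to $A$ in $A'$ with pivots $\piv A'\setminus\piv A$. Moreover $C(A,A'')=C(A,A')\oplus C(A',A'')$ whenever $A\subseteq A'\subseteq A''$.

Choose $\alpha$ with $0<m_{l,\alpha}<r$. For $x$ with $a_l(x)=\alpha$, consider the chain $A_{2k}=F_{x+kc}$, $A_{2k-1}=F_{x+kc-x_l}$, and put
\[
E(x)=\bigoplus_{k\text{ even}}C(A_{k-1},A_k),\qquad E'(x)=\bigoplus_{k\text{ odd}}C(A_{k-1},A_k).
\]
Then $\CC^r=E(x)\oplus E'(x)$, and counting summands of $\cV$ gives $\dim E(x)=m_{l,\alpha}$. The decomposition is compatible with the standard flag, because the summands have disjoint sets of pivots. It is compatible with all $A_k$. It is also compatible with every $F_y$, $y\in x+\ZZ x_l$, since such a space lies between $A_{2k}$ and $A_{2k+1}$ for some $k$. It remains to show that it does not change when $x$ is replaced by $x+x_i$ with $i\neq l$.

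Let $A'_k$ be the chain for $x+x_i$, so that $A_k\subseteq A'_k\subseteq A_{k+2}$. Take \emph{any} ordering, and let $f_j$ and $f'_j$ be the least $k$ such that $j$ is a pivot of $A_k$ and of $A'_k$, respectively. If $B$ is the set of predecessors of $j$, then $j\in\piv F_y$ if and only if $y\in I(B,j)$. By \eqref{e:colour}, each of $f_j,f'_j$ is even if and only if $I(B,j)$ has $l$-colour $\alpha$. Hence $f'_j\in\{f_j,f_j-2\}$, and therefore
\[
\piv A'_{k-1}\cup\piv A_k=\piv A'_k\cap\piv A_{k+1}.
\]
Comparing pivots in the inclusion $A'_{k-1}+A_k\subseteq A'_k\cap A_{k+1}$, we see that it is an equality. Call this space $D_k$. For every ordering, the common pivots of $A'_k$ and $A_{k+1}$ are exactly those of $D_k$.

Return to the standard ordering, and put $Y_k=C(D_k,A'_k)$ and $Z_{k+1}=C(D_k,A_{k+1})$. No coordinate $j$ is nonzero on both of these spaces. Otherwise, for an ordering that begins with $\piv D_k$ followed by $j$, the index $j$ would be a pivot of $A'_k$ and of $A_{k+1}$ but not of $D_k$. Since $A'_k+A_{k+1}=D_{k+1}$, it follows that $Y_k=C(A_{k+1},D_{k+1})$ and $Z_{k+1}=C(A'_k,D_{k+1})$. The inclusions $A'_{k-1}\subseteq D_k\subseteq A'_k$ and $A_{k-1}\subseteq D_{k-1}\subseteq A_k$ now give
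\[
C(A'_{k-1},A'_k)=Z_k\oplus Y_k,\qquad C(A_{k-1},A_k)=Y_{k-2}\oplus Z_k.
\]
Summing over even $k$ and over odd $k$ shows that $E(x+x_i)=E(x)$ and $E'(x+x_i)=E'(x)$. We have thus found a decomposition of the kind that was assumed not to exist.
\end{proof}

\section{Vector valued modular forms}
\label{s:vvmf}

Let $\Gamma$ be a Fuchsian group of genus zero and let $X$ be its compactified modular orbifold. We number the $P_i$ so that $p_0\geq\cdots\geq p_n$, and we choose any auxiliary points of order $1$ away from the cusps. The group $\Gamma$ has elliptic generators $\gamma_i$ and parabolic generators $\sigma_1,\ldots,\sigma_m$, with relations $\gamma_i^{p_i}=1$ and $\gamma_0\cdots\gamma_n\sigma_1\cdots\sigma_m=1$. Let $D$ be the divisor of cusps, let $\cK=\cO(\omega)(D)$ be the bundle of forms of weight two, and put $\kappa=\deg\cK>0$.

Let $\rho$ be a representation of rank $r$. A choice of \emph{exponents} is a tuple $L$ of matrices with $e^{2\pi iL_j}=\rho(\sigma_j)$. It determines an extension $\cV=\cV_L(\rho)$ to $X$ of the flat bundle of $\rho$ (\cite{Del}; \cite{CF2}, Section 5). This extension has degree $-\sum\Tr L_j$, and it carries a logarithmic connection $\nabla\colon\cV\to\cV\otimes\cK$ with residues $L_j$. The $\nabla$-stable subbundles correspond to the subrepresentations, and the $m_{i,a}$ are the eigenvalue multiplicities of $\rho(\gamma_i)$. We write $\GM_L(\rho)=\GM(\cV)$ and $\nu_L(\rho)=\nu(\cV)$. We omit $L$ for the standard exponents, whose eigenvalues have real part in $[0,1)$.

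\begin{thm}\label{t:bound}
Put $e(\Gamma)=p_2\cdots p_n$. For all $\rho$ and $L$,
\[
\nu_L(\rho)\leq\sum_{a_1,\ldots,a_n}\min(m_{1,a_1},\ldots,m_{n,a_n})\leq e(\Gamma)\dim\rho.
\]
For every $\Gamma$ there is an irreducible $\rho$ with $\nu(\rho)=e(\Gamma)\dim\rho$, and it can be chosen of finite image if $\Gamma$ has a cusp. In particular, all $\GM(\rho)$ are free if and only if $\Gamma$ has at most two elliptic points.
\end{thm}

\begin{proof}
The first inequality is Proposition \ref{p:bound}. The second follows from $\sum_am_{1,a}=\dim\rho$. The extremal representations are constructed in Subsection \ref{ss:extremal}.
\end{proof}

\subsection{General representations}
The irreducible representations $\Gamma\to\GL_r(\CC)$ form a complex manifold, whose tangent vectors are all the first order deformations. This is clear if $m>0$. If $m=0$, it holds because at an irreducible tuple the product map, from a product of conjugacy classes to the matrices of the appropriate determinant, is a submersion.

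Call $L$ \emph{nonresonant} if no two eigenvalues of any $L_j$ differ by a nonzero integer; the standard exponents are nonresonant. The exponential is locally invertible at such matrices. So the pairs $(\rho,L)$ with $\rho$ irreducible and $L$ nonresonant form a manifold, locally isomorphic to the previous one, and the $\cV_L(\rho)$ form a holomorphic family over it.

\begin{dfn}
An irreducible $\rho$ is \emph{general} if, for all nonresonant $L$ and all $x\in W$, the functions $h^0(\cV(x))$ and $\dim\Hom(\cT(-x),\cV)$ are locally constant at $(\rho,L)$.
\end{dfn}

By semicontinuity, the other $\rho$ lie in a countable union of nowhere dense, locally closed analytic subsets. So almost all irreducible representations are general. So are almost all irreducible unitary ones, since these form a totally real submanifold of maximal dimension.

\begin{thm}\label{t:general}
Let $\rho$ be general of rank $r\geq2$, let $L$ be nonresonant, and put $\cV=\cV_L(\rho)$.
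\begin{itemize}
\item[(a)] The space of forms of weight $x$ in $\GM_L(\rho)$ has dimension $\chi(x)_+$ for every $x\in W$.
\item[(b)] If $\Gamma$ has a cusp, or if $\End\cV=\CC$, then the number of generators of weight $x$ is given by \eqref{e:beta}.
\item[(c)] If $\Gamma$ has a cusp, then $\GM_L(\rho)$ is free if and only if one of \textup{(F1)}, \textup{(F2)}, \textup{(F3)} holds. If $\Gamma$ has no cusp, then $\GM(\rho)$ has no nonzero graded free summand.
\end{itemize}
\end{thm}

\begin{proof}
Call $\xi\in H^1(\cEnd\cV)$ \emph{flat} if $\nabla\xi=0$ in $H^1(\cEnd\cV\otimes\cK)$. This is the condition for $\nabla$ to extend to the first order deformation $\cV_\xi$. The monodromy of the extended connection is a first order deformation of $\rho$. Its residues are nonresonant, so near each cusp it is isomorphic to the connection with constant coefficients and the same residue. Hence $\cV_\xi$ is the restriction of our family to a tangent vector. As $\rho$ is general, Grauert's base change theorem shows that all sections of $\cV(x)$ and all morphisms $\cT(-x)\to\cV$ extend to $\cV_\xi$.

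Under Serre duality, the transpose of $\xi\mapsto\nabla\xi$ is, up to sign,
\begin{equation}\label{e:dual}
\nabla\colon H^0(\cEnd\cV(-D))\longrightarrow H^0(\cEnd\cV(\omega)).
\end{equation}
So the image of \eqref{e:dual} is the annihilator of the flat classes.

(a) Suppose that $H^0(\cV(x))$ and $H^1(\cV(x))$ are both nonzero. Choose nonzero elements $s\in H^0(\cV(x))$ and $t\in\Hom(\cV(x),\cO(\omega))$. For flat $\xi$ we have $\xi s=0$ in $H^1(\cV(x))$, because $s$ extends. So $s\otimes t$ annihilates the flat classes, and there is an endomorphism $\phi$ of $\cV$ with
\[
\nabla(\phi v)-\phi(\nabla v)=t(v)s
\]
for all local sections $v$. The eigenvalues of $\phi$ are constant. Subtracting one of them, we may assume that $\phi$ is singular, and it is still nonzero. If $t$ vanishes on $\ker\phi$, then $\ker\phi$ is $\nabla$-stable. If not, then $s$ lies generically in $\im\phi$, and the saturation of $\im\phi$ is $\nabla$-stable. Both contradict irreducibility.

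(b) We show that \eqref{e:dual} is zero. Then every $\xi$ is flat, so $\cV$ is generic and Proposition \ref{p:formula} applies. If $\End\cV=\CC$ this is clear. Suppose that $m\geq1$ and that $\phi\colon\cV\to\cV(-D)$ has rank $d>0$. By (a), each $\pi_*\cV(x)$ is balanced. So $m=1$, and the image of $\phi$ on $\pi_*\cV(x)$ has the form $\cO_{\PP^1}(k)^d$. Thus all twists of $\im\phi$ have Euler characteristic divisible by $d$. By \eqref{e:chi}, $\im\phi$ is scalar at every point, and so $\im\phi\cong\cO(y)^d$ for some $y$.

It follows that $\cV(-y-c)$ has a section $u\neq0$ and that $\Hom(\cV,\cO(y))\neq0$. The latter means $H^1(\cV(\omega-y))\neq0$, so $H^0(\cV(\omega-y))=0$ by (a). Since $H^1(\cK)=0$, the line bundle $\cO(-y-c)$ has a logarithmic connection with its pole at the cusp. For the tensor product connection, the derivative of $u$ lies in $H^0(\cV(-y-c)\otimes\cK)=H^0(\cV(\omega-y))=0$. So $u$ spans a $\nabla$-stable line subbundle, a contradiction.

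(c) The first claim is Proposition \ref{p:free}. If there is no cusp and $\cV=\cO(y)\oplus\cV'$, then $H^1(\cV(-y))=0$ by (a). Dually $\Hom(\cV,\cO(y+\omega))=0$. Hence the $\cO$-linear map $\cV'\to\cO(y+\omega)$ induced by $\nabla$ vanishes, and $\cV'$ is $\nabla$-stable, which is impossible.
\end{proof}

\begin{rmk}
If $\Gamma$ is cocompact and $\rho$ is irreducible and unitary, then $\End\cV=\CC$ by the maximum principle. So (b) applies to almost all representations in any component that contains a unitary one. It can fail in other components; see Subsection \ref{ss:fail}.
\end{rmk}

\subsection{The converse to the free module theorem}

\begin{thm}\label{t:converse}
Suppose that $\Gamma$ has exactly one cusp. Let $\rho$ be any irreducible representation such that $\rho(\sigma_1)$ is diagonalizable. Then $\GM_L(\rho)$ is free for every choice of exponents $L$ if and only if at most two of the matrices $\rho(\gamma_i)$ are nonscalar.

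More precisely, suppose that at least three are nonscalar and that $L=\diag(\ell_1,\ldots,\ell_r)$ satisfies
\begin{equation}\label{e:far}
\Big|\sum_{j\in B}\Big(\ell_j-\frac{\Tr L}{r}\Big)\Big|\geq r^2\kappa\qquad\text{for all }\emptyset\neq B\subsetneq\{1,\ldots,r\}.
\end{equation}
Then one of the $2^r$ choices of exponents obtained by adding $0$ or $1$ to each $\ell_j$ gives a module that is not free.
\end{thm}

\begin{proof}
Sufficiency follows from Proposition \ref{p:bound}. Condition \eqref{e:far} can be arranged by adding to $(\ell_j)$ a large multiple of an integer vector on which none of these linear forms vanishes. So it remains to prove the last assertion.

Let $\cV=\cV_L(\rho)$. The $2^r$ choices of exponents give the bundles $\cV_B$ of Section \ref{s:mod}, with $\infty$ the cusp. Suppose that they are all split, and let $\Pi$ be given by Proposition \ref{p:idem}. Let $B$ be the set of positions where the diagonal of $\Pi(\infty)$ is $1$. The bundle $\Pi\cV$ has rank $|B|$, and $\Pi\nabla$ is a logarithmic connection on it. By the residue theorem,
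\[
\deg\Pi\cV=-\Tr(\Pi(\infty)L)=-\sum_{j\in B}\ell_j.
\]
On the other hand, write $\cV=\bigoplus\cO(y_k)$ with degrees in decreasing order. If $\deg y_k-\deg y_{k+1}>\kappa$, then there is no nonzero map from the first $k$ summands to the others twisted by $\cK$, so the first $k$ summands span a $\nabla$-stable subbundle. Irreducibility thus puts every $\deg y_k$ within $(r-1)\kappa$ of the average $-\Tr L/r$. By Krull-Schmidt, $\Pi\cV$ is isomorphic to a sum of $|B|$ of the $\cO(y_k)$. Its degree is therefore within $|B|(r-1)\kappa<r^2\kappa$ of $-|B|\Tr L/r$, contradicting \eqref{e:far}.
\end{proof}

\begin{cor}\label{c:cusps}
If $\Gamma$ has two or more cusps, the equivalence in Theorem \ref{t:converse} holds for almost all irreducible $\rho$.
\end{cor}

\begin{proof}
Since $\sigma_1$ can be taken as a free generator, we may assume that $\rho$ is general and that $\rho(\sigma_1)$ has distinct eigenvalues. Adding $1$ to an eigenvalue of $L_1$ then preserves nonresonance and lowers every $\chi(x)$ by one. Suppose that three of the $\rho(\gamma_i)$ are nonscalar and that all $\cV_L(\rho)$ are split. Take $L$ nonresonant. Then (F2) or (F3) holds for some $x$, and in the first case we change $L$ so that $\chi(x)=0$.

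Add $1$ to one more eigenvalue. Both bundles have natural cohomology, so the set $I$ attached to this modification is $\{y:\chi(y)>0\}$. Up to translation and sign, its minimal elements are the maximal summands of the bundle $\cF$ in the proof of Proposition \ref{p:free}. In \eqref{e:star} these are one $\cO(bx_i-c)$ for each nonscalar point, and in \eqref{e:tetra} all summands are maximal. In both cases the type of $I$ has at least three elements, contrary to Lemma \ref{l:type}.
\end{proof}

\section{Examples and counterexamples}
\label{s:ex}

\subsection{Extremal representations}
\label{ss:extremal}
Here we finish the proof of Theorem \ref{t:bound}. If $e(\Gamma)=1$ the trivial character will do, so assume $p_2\geq2$. We use two observations.

First, suppose that $\cU$ has rank $r$ and natural cohomology, with $r$ distinct eigenvalues at $P_0$ and at $P_1$, and $p_i$ distinct eigenvalues at $P_i$ for $i\geq2$. Then $\nu(\cU)=e(\Gamma)r$ by Proposition \ref{p:bound}. We call such a bundle \emph{full}. Second, line bundles on orbifold lines have natural cohomology. By the projection formula, so does the direct image of a line bundle under the map $X'\to X$ given by a subgroup $\Gamma'$ of finite index and genus zero.

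\emph{Case 1: $\Gamma$ has a cusp.} Take $r=p_1$. Let $\rho(\gamma_1)$ be the permutation matrix of an $r$-cycle, and put
\[
\rho(\gamma_i)=\diag(e^{2\pi\sqrt{-1}\,k/p_i})_{1\leq k\leq r}\quad(i\neq1),\qquad\rho(\sigma_j)=1\quad(j\geq2).
\]
This determines a monomial representation of finite image. It is irreducible, because $\rho(\gamma_0)$ has distinct eigenvalues and $\rho(\gamma_1)$ permutes the eigenlines transitively. It is induced from a character of the kernel $\Gamma'$ of the underlying permutation action. The corresponding cover of $\PP^1$ is cyclic and branched only at $P_1$ and the first cusp, so it has genus zero. The standard extension commutes with direct images, and therefore $\cV(\rho)$ is full.

\emph{Case 2: there is no cusp, and $p_2\leq r\leq p_1$ for some odd $r$.} The $(r-1)$st symmetric power of the standard representation is an irreducible representation of $\Gamma$, and the eigenvalues of $\gamma_i$ on it are $r$ consecutive powers of a primitive $p_i$th root of unity. A nearby general $\rho$ has the same eigenvalues. By Theorem \ref{t:general}(a), $\cV(\rho)$ is full.

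\emph{Case 3: there is no cusp, and $r=p_1=p_2$ is even.} Let $\widetilde\Gamma\subset\SL_2(\RR)$ be the preimage of $\Gamma$. It is generated by the central element $-1$ and lifts $\tilde\gamma_i$, with relations $\tilde\gamma_i^{p_i}=-1$ and $\tilde\gamma_0\cdots\tilde\gamma_n=\delta\in\{\pm1\}$. Put
\[
g_i=\diag(e^{\pi\sqrt{-1}\,(2k-r-1)/p_i})_{1\leq k\leq r}\qquad(i\neq1,2),
\]
so that $\det g_i=1$ and $g_i^{p_i}=-1$. Let $g_1$ be a signed permutation matrix of an $r$-cycle with determinant $1$, and define $g_2$ by $g_0\cdots g_n=\delta$. Both $g_1$ and $g_2$ are monomial matrices of determinant $1$ over an $r$-cycle, so both have characteristic polynomial $t^r+1$. Thus $\tilde\gamma_i\mapsto g_i$ and $-1\mapsto-1$ define a representation $\rho_0$ of $\widetilde\Gamma$. As in Case 1, it is irreducible, of finite image, and induced from a subgroup of genus zero.

Let $\cU$ be the bundle on $X$ of forms of weight $-1$ for $\rho_0$. It is full, and $\End\cU=\CC$ since $\rho_0$ is irreducible and unitary. Let $\rho$ be the tensor product of $\rho_0$ with the standard representation. This is a representation of $\Gamma$ of rank $2r$. It is irreducible, because $\ker\rho_0$ has finite index and so spans all $2\times2$ matrices. The form $(\tau,1)^t$ of weight $-1$ shows that $\cV(\rho)=\cU\otimes\cW$ for an extension $\cW$ of $\cO$ by $\cO(\omega)$. So there is an exact sequence
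\[
0\to\cU(\omega)\to\cV(\rho)\to\cU\to0.
\]
The obstruction to lifting a morphism $u\colon\cF\to\cU$ to $\cV(\rho)$ lies in $\Ext^1(\cF,\cU(\omega))=\Hom(\cU,\cF)^*$, and it is a multiple of $g\mapsto\Tr(ug)$. Since $\End\cU=\CC$, it vanishes unless $\cU$ is a summand of $\cF$.

This does not happen if $\cF$ is a line bundle. Nor does it happen if $\cF=\cT(-x)$. Indeed, as $H^1(\cO(-x_i))=0$, an endomorphism of $\cT$ lifts to $\bigoplus\cO(x_i)$, where it is diagonal and preserves the image of $\cO$. So it is scalar, and $\cT$ is indecomposable. Also $\cT$ has an eigenvalue of multiplicity $n-1$ at $P_0$. Thus $\cU\cong\cT(-x)$ would force $r=n=2$, and $(p_0,2,2)$ is not the signature of a cocompact Fuchsian group.

Lifting from line bundles shows that $0\to\GM(\cU(\omega))\to\GM(\cV(\rho))\to\GM(\cU)\to0$ is exact. Suppose that a homogeneous element $s$ of the first module equals $\sum z_iv_i$ with the $v_i$ in the second. The images of the $v_i$ form a relation in $\GM(\cU)$. Lifting from $\cT(-x)$ gives a relation $\sum z_iv_i'=0$ with the same images, and so $s=\sum z_i(v_i-v_i')$ with $v_i-v_i'\in\GM(\cU(\omega))$. The sequence therefore stays exact modulo $(z_0,\ldots,z_n)$. Hence $\nu(\rho)=2\nu(\cU)=e(\Gamma)\dim\rho$. This completes the proof of Theorem \ref{t:bound}.

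\subsection{The normal subgroup of index three}
The normal subgroup $\Gamma^3$ of index three in $\PSL_2(\ZZ)$ has one cusp and signature $(2,2,2)$. So $\nu_L(\rho)\leq2\dim\rho$, with equality for the dihedral representation of Case 1. Now let $\rho$ be general of rank three, with each $\rho(\gamma_i)$ having eigenvalues $1,1,-1$, and let $L$ be nonresonant. Then $\chi(0)=\frac32-\Tr L$, and summing \eqref{e:beta} gives
\[
\nu_L(\rho)=\begin{cases}3&\text{if }\Tr L\in\frac32+3\ZZ,\\ 5&\text{otherwise.}\end{cases}
\]
Thus the restriction to \emph{all} exponents in Theorem \ref{t:converse} matters: a single module can be free although three generators are nonscalar.

\subsection{The hypotheses of the converse}
Let $\Gamma$ have one cusp and at least three elliptic points. Take a direct sum of characters with distinct values at $\sigma_1$, such that three of the $\gamma_i$ are nonscalar. All its exponents are diagonal, so all its modules are free. Hence irreducibility is needed in Theorem \ref{t:converse}.

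The symmetric square of the standard representation is irreducible, and every $\gamma_i$ acts on it by a nonscalar matrix. The bundle $\cV(\rho)$ is filtered with quotients $\cK,\cO,\cK^{-1}$, starting from the subbundle $\cK$. It splits, because $H^1(\cK)=H^1(\cK^2)=0$. As $\rho(\sigma_1)$ is a single Jordan block, other exponents only twist this bundle by multiples of $c$. So diagonalizability is needed as well.

\subsection{A cocompact group for which the generator formula fails}
\label{ss:fail}
Let $\Gamma$ be the triangle group of signature $(67,4,2)$. Consider bundles $\cU$ of rank $6$ with Euler characteristic $1$ and isotropies
\[
(0,0,1,2,3,5),\qquad(0,0,0,1,2,3),\qquad(0,0,0,1,1,1),
\]
where $\cO(x)$ has isotropy $a_i(x)$ at $P_i$. Crawley-Boevey \cite{CB10} proved that there is an indecomposable bundle with given multiplicities and any Euler characteristic if and only if the multiplicities define a root of the star shaped graph. Ours define a real root. Indeed, the central reflection lowers the rank and the largest multiplicity at each point by $2$, and three more such reflections lead to rank one. So we may take $\cU$ indecomposable.

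By Riemann-Roch, $\deg\cU=-123/67$. Hence $\cU=\cV(x)$ with $\deg x=-41/134$ and $\deg\cV=0$. An indecomposable bundle of degree zero is flat, by Weil's theorem (\cite{Weil}; \cite{CB04}, Theorem 7.1). So $\cV=\cV(\rho)$ for some $\rho$. A subrepresentation of rank $0<k<6$ would give, on comparing degrees with isotropies at $P_0$, a congruence $11k\equiv6b\pmod{67}$, where $b$ is a sum of $k$ entries of the first list. This is impossible, since $0<|11k-6b|<67$. Thus $\rho$ is irreducible, and we replace it by a nearby general representation.

At $y=x+x_2$ we have $\chi=4$ and $(m_0,m_1,m_2)=(2,3,3)$. The spaces $U_i$ have dimensions $2,1,1$, so \eqref{e:beta} predicts $\beta(y)=0$. However, since $p_2=2$, there is an exact sequence
\[
0\to\cO\to\cT(-x_2)\to\cO(-\omega)\to0.
\]
Let $u\neq0$ be a section of $\cV(x)$. The obstruction to extending $u$ to $\cT(-x_2)$ lies in $H^1(\cV(x+\omega))=\Hom(\cV(x),\cO)^*$, and it is a multiple of $t\mapsto t(u)$. It vanishes, because $\cV$ has no summand of rank one by Theorem \ref{t:general}(c). So there is a nontrivial relation among the $U_i$, and $\beta(y)\geq1$. The extra hypothesis in Theorem \ref{t:general}(b) therefore cannot be omitted.

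\end{document}
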